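\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\DeclareMathOperator{\dist}{dist}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}{Lemma}[section]

\newcommand{\lam}{\lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\title[Multipliers in the general Sturm--Liouville setting]
{Multipliers of Laplace transform type in the general Sturm--Liouville setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a sum of $n$ one-dimensional diffusion operators $-w^{-1}(au')'$ acting in separate variables.
We prove that every multiplier of Laplace transform type $\int_0^\infty\psi(t)Le^{-tL}\,dt$ is of weak
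type $(1,1)$, with norm at most $Cn\|\psi\|_\infty$ for an absolute constant $C$. No regularity of $\psi$
or of the coefficients is needed, and no doubling condition, curvature bound or heat kernel estimate is
assumed. The theorem covers at once the Bessel, Hermite, Laguerre and Jacobi diffusions, uniformly in
their parameters, as well as all birth and death chains. We also show that the best constant grows at
least like $\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}

The harmonic analysis of ultraspherical expansions and Hankel transforms, developed by Muckenhoupt and
Stein \cite{MS}, was soon followed by a general theory. In \cite{St} Stein proved that if $-L$ generates a
symmetric diffusion semigroup and $\psi$ is bounded, then the multiplier of Laplace transform type
\begin{equation}\label{LT}
f\mapsto\int_0^\infty\psi(t)\,Le^{-tL}f\,dt
\end{equation}
is bounded on $L^p$ for $1<p<\infty$. That theory says nothing at $p=1$, and the weak type $(1,1)$ of
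\eqref{LT} has since been established for one family of operators at a time.

Here we settle the endpoint question for the whole class to which the classical examples belong, namely
$$
L=-\sum_{j=1}^n\frac1{w_j(x_j)}\frac{\partial}{\partial x_j}
\Big(a_j(x_j)\frac{\partial}{\partial x_j}\Big),\qquad d\mu(x)=\prod_{j=1}^nw_j(x_j)\,dx_j,
$$
on a product of intervals. The coefficients are arbitrary positive functions with $w_j$ and $1/a_j$ locally
integrable. In each variable one may take, for example,
\begin{itemize}
\item the Bessel operator, $a=w=x^{2\alpha}$;
\item the Ornstein--Uhlenbeck operator or its inverse Gaussian counterpart, $a=w=e^{\mp x^2}$;
\item the Laguerre operator, $w=x^\alpha e^{-x}$, $a=xw$;
\item the Jacobi operator, $w=(1-x)^\alpha(1+x)^\beta$, $a=(1-x^2)w$;
\item the Laplacian with any drift, $a=w=e^{V}$.
\end{itemize}
Generators of birth and death chains are admitted too. Our main result, Theorem \ref{thm:main}, shows that
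\eqref{LT} is always of weak type $(1,1)$, with a constant that is linear in $n$ and independent of the
coefficients. It also applies to a larger class of joint multipliers.

The usual route to such an estimate starts from a formula or a pointwise bound for the heat kernel. For the
multi-dimensional Bessel operator, Betancor, Castro and Nowak \cite{BCN} showed by means of Schl\"afli's
formula that \eqref{LT} is a Calder\'on--Zygmund operator; see also \cite{BCC,CS}, and \cite{NSS} for
multipliers of Poisson type in the Jacobi setting. On doubling spaces with Gaussian bounds one can use the
method of Duong and McIntosh \cite{DM}. Without doubling the problem is harder. The Ornstein--Uhlenbeck
case is due to Garc\'{\i}a-Cuerva, Mauceri, Sj\"ogren and Torrea \cite{GMST}, with a nonsymmetric
extension in \cite{CCS}, and the Laguerre case to Sasso \cite{Sa}. These proofs split an explicit kernel
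into a local and a global part.

Endpoint estimates free of geometric assumptions have appeared very recently. Ouyang, Spector and Stockdale
\cite{OSS} replaced the Calder\'on--Zygmund decomposition by a partial balayage. This led to the weak type
$(1,1)$ of Riesz transforms on all complete manifolds \cite{CJLL} and of ratios of commuting sub-Markovian
generators \cite{BHV}; the latter corresponds to constant functions $\psi_j$ in Theorem \ref{thm:main}.
Multipliers of Poisson type with $\psi\in L^2(dt/t)$ are treated on all complete manifolds in \cite{LLL}.
These results do not reach general bounded $\psi$. Indeed, Proposition \ref{prop:lower} shows that no bound
for \eqref{LT} holds uniformly over all symmetric diffusion semigroups, so some structure must be used. We
know of no earlier proof of our theorem for general coefficients, even when $n=1$.

The structure we use is that, in one variable, differentiation intertwines the heat semigroup with another
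positive semigroup. This is the conjugacy of \cite{MS}, known in probability as Siegmund duality \cite{Si}.
We combine it with two applications of the filling scheme of Chacon and Ornstein \cite{CO} and Rost
\cite{Ro}, a probabilistic form of balayage. In the first, mass carried by the heat flow is removed as soon
as it comes within reach of a point not yet filled to height $\lam$. At the unfilled points, the derivative
of the remaining flow is then a superposition of conjugate heat kernels whose total weight, summed over all
time scales, is at most $C\|f\|_1$. The second filling, performed along the conjugate process, spreads this
weight to height $\lam$. What is left is an $L^2$ energy estimate.

Section \ref{sec:prel} gives the definitions and states the results. Section \ref{sec:prep} contains lemmas
on finite birth and death chains, and the proofs are completed in Section \ref{sec:proof}.

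We write $X\lesssim Y$ if $X\le CY$ with an \emph{absolute} constant $C$. The indicator of a set $E$ is
$\ind_E$, and $|E|$ is the cardinality of a finite set. We use the symbols $\PP$ and $\EE$ also for finite
measures of total mass different from one, and $\EE[F;E]$ means $\EE[F\ind_E]$. The infimum of the empty set
is $\infty$.

\section{Preliminaries and main results}\label{sec:prel}

To treat continuous and discrete operators together we use strings, cf.\ \cite{KK}. A \emph{string} consists
of an open interval $I\subset\mathbb R$, a nonzero Radon measure $\mu$ on $I$, and a possibly empty set of
finite endpoints of $I$, called the Dirichlet ends. Let $\mathcal V$ be the Hilbert space of locally
absolutely continuous $u$ on $I$ that vanish at the Dirichlet ends and satisfy
$$
\mathcal E(u,u)+\|u\|^2_{L^2(\mu)}<\infty,\qquad\text{where}\quad
\mathcal E(u,v)=\int_Iu'(r)\overline{v'(r)}\,dr.
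$$
For $f\in L^2(\mu)$ there is a unique $u\in\mathcal V$ with
\begin{equation}\label{res}
\mathcal E(u,v)+\langle u,v\rangle_\mu=\langle f,v\rangle_\mu,\qquad v\in\mathcal V.
\end{equation}
The map $f\mapsto u$ is an injective, nonnegative, self-adjoint contraction of $L^2(\mu)$. It therefore equals
$(1+A)^{-1}$ for a self-adjoint $A\ge0$, which we call a \emph{string operator}.

The substitution $dr=dx/a$, $d\mu=w\,dx$ turns $-w^{-1}(au')'$, with a Neumann or Dirichlet condition at
each end where one is required, into a string operator. This includes the classical as well as the exotic
\cite{NSS2} Bessel, Laguerre and Jacobi operators. Discrete measures $\mu$ give birth and death chains.

Let $L_1,\dots,L_n$ be string operators. Let $-L_0$ generate any symmetric sub-Markovian semigroup on a
$\sigma$-finite measure space with separable $L^2$. The case of main interest is that in which this space is a
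point and $L_0=0$. From now on $\mu$ is the product of the $n+1$ measures, each $L_j$ acts in its own
variable, and
$$
L=L_0+L_1+\dots+L_n,\qquad W_t=e^{-tL}.
$$
For bounded measurable functions $\psi_1,\dots,\psi_n$ on $(0,\infty)$ put
$\|\psi\|_\infty=\max_j\|\psi_j\|_\infty$ and
$$
\T_\psi f=\sum_{j=1}^n\int_0^\infty\psi_j(t)\,L_jW_tf\,dt,\qquad f\in L^2(\mu).
$$
By the spectral theorem the improper integrals converge in $L^2(\mu)$, and
$\|\T_\psi f\|_2\le\|\psi\|_\infty\|f\|_2$.

\begin{Th}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge1$ and all $L_0,\dots,L_n$ and $\psi$ as above,
\begin{equation}\label{weak}
\mu\{|\T_\psi f|>\lam\}\le Cn\,\|\psi\|_\infty\frac{\|f\|_1}{\lam},
\qquad\lam>0,\quad f\in L^1(\mu)\cap L^2(\mu).
\end{equation}
\end{Th}

\begin{Cor}\label{cor:main}
Let $L=L_1+\dots+L_n$ be a sum of string operators, let $\psi\in L^\infty(0,\infty)$, and let
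$$
\mathfrak m(z)=z\int_0^\infty e^{-tz}\psi(t)\,dt\qquad\text{or}\qquad
\mathfrak m(z)=\sqrt z\int_0^\infty e^{-t\sqrt z}\psi(t)\,dt,
$$
with $\mathfrak m(0)=0$. Then $\mathfrak m(L)$ extends to a bounded operator from $L^1(\mu)$ to weak
$L^1(\mu)$, of norm at most $Cn\|\psi\|_\infty$.
\end{Cor}

\begin{proof}
In the first case take all $\psi_j$ equal to $\psi$. By subordination, the second case is the first one for the
function $t\mapsto(\pi t)^{-1/2}\int_0^\infty e^{-s^2/4t}\psi(s)\,ds$, which is bounded by $\|\psi\|_\infty$.
\end{proof}

In contrast with Stein's $L^p$ theorem, the constant must grow like a power of the dimension.

\begin{Prop}\label{prop:lower}
For every $n$ there are a sum $L$ of $n$ string operators and a function $\psi$ with $|\psi|\le1$ for which the
weak type $(1,1)$ norm of \eqref{LT} is at least $c\sqrt n$, where $c>0$ is absolute.
\end{Prop}

We do not know the exact order of growth between $\sqrt n$ and $n$. Potentials in $L_1,\dots,L_n$, and
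weighted inequalities such as those of \cite{BCN}, are not considered here.

Theorem \ref{thm:main} will be reduced by approximation to finite chains with counting measure. For these the
proof has three steps.
\begin{itemize}
\item[\textbf{Step 1.}] Filling along the heat flow, and an energy bound for the removed mass.
\item[\textbf{Step 2.}] Filling along the conjugate flow, and an energy bound for the rest.
\item[\textbf{Step 3.}] An $L^2$ estimate for $\T_\psi f$ outside the filled set.
\end{itemize}

\section{Preparatory facts and results}\label{sec:prep}

We begin with a version of the filling scheme.

\begin{Lem}\label{lem:fill}
Let $\kappa\ge0$ be a function on a finite set $\X$. On a finite measure space, let $\xi_0,\xi_1,\dots$ be random
elements of $\X\cup\{\dagger\}$, where $\dagger\notin\X$, and let $\omega_0,\omega_1,\dots$ be bounded nonnegative
random weights. Adjoin independent variables $\varepsilon_i$, uniform on $(0,1)$. There are functions
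$\beta_i\colon\X\to[0,1]$ such that
$$
\iota=\inf\{i:\xi_i\in\X,\ \varepsilon_i<\beta_i(\xi_i)\},\qquad
m(\xi)=\EE[\omega_\iota;\ \iota<\infty,\ \xi_\iota=\xi]
$$
satisfy $m\le\kappa$, and $\iota\le i$ whenever $\xi_i\in\{m<\kappa\}$.
\end{Lem}

\begin{proof}
Once $\beta_0,\dots,\beta_{i-1}$ are chosen, $\EE[\omega_\iota;\iota\le i,\xi_\iota=\xi]$ is an affine nondecreasing
function of $\beta_i(\xi)$. Let $\beta_i(\xi)$ be the largest number in $[0,1]$ for which it does not exceed
$\kappa(\xi)$. If $\beta_i(\xi)<1$, then $m(\xi)=\kappa(\xi)$. Hence every $\beta_i$ equals $1$ on $\{m<\kappa\}$.
\end{proof}

In the rest of this section $\Lambda=\{1,\dots,N\}$, $N\ge2$, carries counting measure, and
$\Lambda^\circ=\{1,\dots,N-1\}$. We fix conductances $c(z)>0$ for $z\in\Lambda^\circ$, put $c(z)=0$ for all other
integers, and write $R=1/c\in(0,\infty]$. Let
\begin{equation}\label{defA}
Df(x)=f(x+1)-f(x),\qquad Af(x)=c(x-1)Df(x-1)-c(x)Df(x),
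\end{equation}
terms with zero conductance being omitted. Denote by $X_t$ the right-continuous Markov chain on $\Lambda$
generated by $-A$, and by $p_t$ its symmetric transition function. We write $\delta_x=\ind_{\{x\}}$. The centered
Hardy--Littlewood maximal operator on $\ZZ$ is denoted by $M$; functions on $\Lambda$ are extended by zero.

For $0\le z\le N$ let $H_z=\ind_{\{x\in\Lambda:\,x>z\}}$. Then
$$
-AH_z=c(z)(\delta_z-\delta_{z+1})=c(z)(H_{z-1}+H_{z+1}-2H_z).
$$
The \emph{conjugate walk} $Z_t$ on $\{0,\dots,N\}$ jumps from $z$ to each of $z\pm1$ at rate $c(z)$. It is a
martingale, absorbed at $0$ and $N$, and the last formula says that $e^{-tA}H_z=\EE_zH_{Z_t}$. Its transition
function $q_t$ thus satisfies
\begin{equation}\label{conj}
De^{-tA}H_z=q_t(z,\cdot)\ \text{ on }\Lambda^\circ,\qquad
\langle Ae^{-tA}H_z,H_{w}\rangle=c(w)q_t(z,w).
\end{equation}

For $T>0$ and $z\in\ZZ$ define a critical radius, in the spirit of the estimates for strings in \cite{KK}, by
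$$
\rho_T(z)=\min\Big\{\ell\in\{1,2,\dots\}:\ \ell\sum_{|w-z|\le\ell}R(w)\ge T\Big\}.
$$
It is nondecreasing in $T$, and $|\rho_T(z)-\rho_T(w)|\le|z-w|$. It will serve as the weight of the conjugate
kernel $q_t(z,\cdot)$ at time scale $T$. Let also
$$
\Gamma_T(z,w)=\int_0^\infty e^{-t/T}c(w)q_t(z,w)\,dt,
$$
which is symmetric by \eqref{conj} and is taken to be $0$ for $w\notin\Lambda^\circ$. For every $w\in\ZZ$,
\begin{equation}\label{tanaka}
|Z_t-w|-2c(w)\int_0^t\ind_{\{Z_s=w\}}\,ds\quad\text{is a martingale.}
\end{equation}
If $\mathbf e$ is an independent exponential time of mean $T$, the function $\Theta=\Gamma_T(z,\cdot)$ therefore
satisfies
\begin{equation}\label{theta}
\begin{gathered}
2\Theta(w)=\EE_z|Z_{\mathbf e}-w|-|z-w|,\\
D\Theta(w)-D\Theta(w-1)=\PP_z(Z_{\mathbf e}=w)-\delta_z(w).
\end{gathered}
\end{equation}
Moreover, $\PP_z(Z_{\mathbf e}=w)=R(w)\Theta(w)/T$ for $w\in\Lambda^\circ$. We see that $\Theta$ is $1$-Lipschitz,
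finitely supported and convex on either side of $z$. Thus both $\Theta$ and $|D\Theta|$ decrease as one moves
away from $z$ on either side.

\begin{Lem}\label{lem:rho}
We have $\Gamma_T(z,z)\le2\rho_T(z)$. Further, $\EE_z\rho_T(Z_\sigma)\lesssim\rho_T(z)$ for every stopping time
$\sigma\le3T$, which may depend on additional randomness independent of $Z$.
\end{Lem}

\begin{proof}
Let $\rho=\rho_T(z)$ and $J=\{w:|w-z|\le\rho\}$. If $J\not\subset\Lambda^\circ$, then $\min_J\Theta=0$. Otherwise
$\sum_JR\Theta\le T$, so $\min_J\Theta\le\rho$. The Lipschitz bound gives $\Theta(z)\le2\rho$. Since $|Z_t-z|$ is a
submartingale,
$$
\EE_z|Z_\sigma-z|\le\EE_z|Z_{3T}-z|\le e^3\,\EE_z|Z_{\mathbf e}-z|=2e^3\Theta(z),
$$
and the second claim follows because $\rho_T$ is $1$-Lipschitz.
\end{proof}

The next lemma is the energy estimate for superpositions of step functions. The coefficients may depend on
time in an arbitrary way, and this is what allows rough $\psi$.

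\begin{Lem}\label{lem:energy}
Let $0<T_0<\dots<T_K$ and let $\gamma_0,\dots,\gamma_K\ge0$ be functions on $\Lambda^\circ$. Suppose that
$h_t=\sum_{z\in\Lambda^\circ}\eta_t(z)H_z$ is measurable in $t$ and that $|\eta_t|\le\sum_{k:\,t\le3T_k}\gamma_k$. Then
$$
\int_0^\infty\langle Ae^{-tA}h_t,h_t\rangle\,dt\lesssim\|G\|_2^2,\qquad\text{where}\quad
G=\sum_k\rho_{T_k}\gamma_k.
$$
\end{Lem}

\begin{proof}
By \eqref{conj} and symmetry, the integral is at most
\begin{equation}\label{double}
2e^3\sum_{k,z}\gamma_k(z)\sum_{k'\ge k}\sum_{z'}\gamma_{k'}(z')\,\Gamma_{T_k}(z,z').
\end{equation}
Fix $k$ and $z$, and let $T=T_k$, $\Theta=\Gamma_T(z,\cdot)$. We claim that for every integer $\ell\ge\rho_T(z')$,
\begin{equation}\label{drop}
\Theta(z')\le2V+\Theta(z)\ind_{\{|z-z'|\le2\ell\}},\qquad\text{where}\quad
V=\sum_{|w-z'|\le2\ell}|D\Theta(w)|.
\end{equation}
We may assume $|z-z'|>2\ell$. On $J=\{w:|w-z'|\le\ell\}$ we have $\Theta\ge\Theta(z')-V$, so it is enough to show
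that $\min_J\Theta\le V$. This is clear if $J\not\subset\Lambda^\circ$. Otherwise \eqref{theta} gives
$$
\frac1\ell\min_J\Theta\le\frac1T\sum_JR\Theta=D\Theta(z'+\ell)-D\Theta(z'-\ell-1).
$$
The two slopes on the right have the same sign. By monotonicity, the one nearer to $z$ is the larger in
absolute value and is at most $V/\ell$ in absolute value. This proves \eqref{drop}.

Put $F(w)=\sum_{k',z'}\gamma_{k'}(z')\ind_{\{|w-z'|\le2\rho_{T_{k'}}(z')\}}$. For $\varphi\ge0$ we have
$\langle F,\varphi\rangle\le5\langle G,M\varphi\rangle$, so $\|F\|_2\lesssim\|G\|_2$. By \eqref{drop} with
$\ell=\rho_{T_{k'}}(z')$, the inner double sum in \eqref{double} is at most
$$
2\sum_w|D\Theta(w)|F(w)+\Theta(z)F(z)\lesssim\Theta(z)MF(z)\le2\rho_{T_k}(z)MF(z).
$$
Here we used that $|D\Theta|$ is monotone, with sum $\Theta(z)$, on either side of $z$. Hence \eqref{double} is
$\lesssim\langle G,MF\rangle\lesssim\|G\|_2^2$.
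\end{proof}

A point mass $\delta_w=H_{w-1}-H_w$ is a difference of two steps, each of weight about $\rho_T(w)$. We show
that the corresponding walks usually meet early, so that the weight which survives is bounded. The interval
between them is the familiar voter model, or evolving set, process; cf.\ \cite{DF,MP}.

\begin{Lem}\label{lem:pair}
Let $w\in\Lambda$ and $\ell=\rho_T(w)-1$. Let $Z^-,Z^+$ be independent conjugate walks started at $w-1$ and $w$.
Let $\zeta$ be the first time at which they meet or one of them is at distance at least $\ell$ from $w$, and let
$\sigma=\min(\zeta,T)$. Then
$$
\EE\big[\rho_T(Z^-_\sigma)+\rho_T(Z^+_\sigma);\ Z^-_\sigma\ne Z^+_\sigma\big]\lesssim1.
$$
\end{Lem}

\begin{proof}
We have $\rho_T(Z^\pm_\sigma)\le2\rho_T(w)$. So we may assume $\ell\ge2$, and it suffices to prove
$$
\PP(Z^-_\zeta\ne Z^+_\zeta)\lesssim1/\ell,\qquad\PP(\zeta>T)\lesssim1/\ell.
$$
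By the minimality of $\rho_T(w)$, we have $\sum_{|z-w|\le\ell}R(z)<T/\ell$.

Observed at successive jumps before $\zeta$, the difference $d=Z^+-Z^-$ is a simple symmetric random walk started
at $1$ and stopped no later than at $0$. The number $J$ of jumps up to time $\zeta$ therefore satisfies
$\PP(J>k)\lesssim k^{-1/2}$, and $\EE\min(J,\ell^2)\lesssim\ell$. After $\min(J,\ell^2)$ jumps the displacement of
either walk has second moment $\lesssim\ell$, being a martingale with increments bounded by $1$. If
$Z^-_\zeta\ne Z^+_\zeta$, then $J>\ell^2$ or one of these displacements has size at least $\ell-1$. Chebyshev's
inequality gives the first bound.

Let $\zeta_i$ be the minimum of $\zeta$ and the first time at which $d=2^i$. Then $\zeta_0=0$,
$\PP(\zeta_i<\zeta)\le2^{-i}$, and $\zeta_i=\zeta$ when $2^i>2\ell$. From any state occupied before $\zeta_{i+1}$, the
expected number of further jumps until $\zeta_{i+1}$ is at most $4^i$. The expected absolute displacement of $Z^-$
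over that period is thus at most $2^i$. By \eqref{tanaka}, the expected time which $Z^-$ spends at $z$ during it is
at most $2^{i-1}R(z)$, and so its expected length is at most $2^{i-1}T/\ell$. The Markov property now yields
$$
\PP\big(\zeta_{i+1}-\zeta_i>u2^iT/\ell\big)\le2^{-i}2^{-\lfloor u\rfloor},\qquad u>0.
$$
Take $u=u_i=\frac15(\ell/2^i)^{1/2}$. Since $\sum_{2^i\le2\ell}u_i2^i/\ell<1$, we get
$\PP(\zeta>T)\le\sum_{2^i\le2\ell}2^{-i-\lfloor u_i\rfloor}\lesssim1/\ell$.
\end{proof}

We next attach to the chain $X$ a random interval that measures its reach. Let $k_t=\int_0^tp_s\,ds$, and let
$\tau_z$ be the entrance time of $X$ into $\{z\}$. If $z$ lies between $x_0$ and $x$, endpoints included, then the
chain started at $x$ must visit $z$ to get to $x_0$. By symmetry and the strong Markov property,
\begin{equation}\label{uni}
k_t(x_0,x)=k_t(x,x_0)\le k_t(z,x_0)=k_t(x_0,z).
\end{equation}
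Fix $T>0$. Let $U$ and $U'$ be uniform on $(0,6T)$ and $(0,1)$, independent of each other and of $X$, and put
\begin{gather*}
\alpha=U'k_{6T}(X_0,X_U),\qquad S=\{x\in\Lambda:k_{6T}(X_0,x)>\alpha\},\\
S^*=\{x\in\Lambda:\dist(x,S)\le50|S|\},\qquad\pi_{x_0}(x)=\PP_{x_0}(x\in S^*).
\end{gather*}
By \eqref{uni}, $S$ is an interval. Under $\PP_{x_0}$, the pair $(X_U,\alpha)$ has the constant density $1/(6T)$ on
the region under the graph of $k_{6T}(x_0,\cdot)$. Consequently,
\begin{equation}\label{unif}
\text{given $X_0$ and $\alpha$, the point $X_U$ is uniformly distributed on $S$.}
\end{equation}

\begin{Lem}\label{lem:reach}
If $x_0,x,z\in\Lambda$ and $|x-z|\le\rho_T(z)$, then $\PP_{x_0}(\tau_z\le3T)\le4\pi_{x_0}(x)$. In particular,
$\pi_{x_0}>0$ on $\Lambda$.
\end{Lem}

\begin{proof}
Let $\rho=\rho_T(z)$ and $u=(A+1/T)^{-1}\delta_z$. Then $u\ge0$, $\sum u=T$, and
$$
|c(w)Du(w)|=|\langle Au,H_w\rangle|=|\langle\delta_z-u/T,H_w\rangle|\le1,\qquad w\in\Lambda^\circ.
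$$
If $\rho\ge2$, the $\rho$ points $z,\dots,z+\rho-1$ lie in $\Lambda^\circ$, and the sum of $R$ over them is less
than $T/(\rho-1)$. At one of them $u\le T/\rho$. Hence $u(z)\le3T/\rho$, which is true also for $\rho=1$. It follows
that $k_{3T}(z,z)\le3e^3T/\rho$.

Let $p=\PP_{x_0}(\tau_z\le3T)$ and $\alpha_0=p\,k_{3T}(z,z)$. The function $p\,k_{3T}(z,\cdot)$ has sum $3Tp$. It is at most
$k_{6T}(x_0,\cdot)$ by the strong Markov property, and at most $\alpha_0$ by \eqref{uni}. Thus
$\PP_{x_0}(\alpha<\alpha_0)\ge p/2$, and $z\in S$ on this event. Since $\alpha$ has density $|S|/(6T)$,
$$
\PP_{x_0}\big(\alpha<\alpha_0,\ |S|\le\rho/50\big)\le\frac{\alpha_0\rho}{300T}\le\frac p4.
$$
With probability at least $p/4$ we therefore have $z\in S$ and $50|S|>\rho$, and then $x\in S^*$.
\end{proof}

The last two lemmas give the basic one-dimensional representation: at points that are unlikely to be reached,
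the derivative of the heat kernel is produced by conjugate kernels of small total weight.

\begin{Lem}\label{lem:rep}
Let $x_0\in\Lambda$ and $T,\eta>0$. There is a real measure $\nu$ on $[0,3T]\times\{0,\dots,N\}$ such that
$\int\rho_T(z)\,d|\nu|(s,z)\lesssim\eta$ and
$$
De^{-tA}\delta_{x_0}(x)=\int_{s\le t}q_{t-s}(z,x)\,d\nu(s,z)
$$
for all $t\in[T,3T]$ and all $x$ in $E=\{x\in\Lambda^\circ:\pi_{x_0}(x)\le\eta\}$.
\end{Lem}

\begin{proof}
Assume $E\neq\emptyset$, and let $\tau$ be the entrance time of $X$ into
$E^*=\{w\in\Lambda:\dist(w,E)\le\rho_T(w)\}$. Starting from $x_0$ there are at most two possible points of entrance,
so $\PP_{x_0}(\tau\le3T)\le8\eta$ by Lemma \ref{lem:reach}.

Fix $x\in E$ and $t\in[T,3T]$. Before time $\tau$ the chain is at distance at least $2$ from $E$. Hence
$$
De^{-tA}\delta_{x_0}(x)=p_t(x_0,x+1)-p_t(x_0,x)=\EE_{x_0}\big[De^{-(t-\tau)A}\delta_{X_\tau}(x);\ \tau\le t\big].
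$$
Given $\tau$ and $w=X_\tau$, take $Z^\pm$ and $\sigma$ as in Lemma \ref{lem:pair}, and write $u=t-\tau$. By
\eqref{conj},
$$
De^{-uA}\delta_w(x)=\PP(Z^-_u=x)-\PP(Z^+_u=x).
$$
The event $\{u<\sigma\}$ contributes nothing here. Indeed, if $\tau=0$, it is empty because $u\ge T\ge\sigma$. If
$\tau>0$, then $w$ has a neighbor outside $E^*$, whence $\dist(w,E)\ge\rho_T(w)-1$, and neither walk is in $E$
before time $\sigma$. Therefore
$$
De^{-uA}\delta_w(x)=\EE\big[q_{u-\sigma}(Z^-_\sigma,x)-q_{u-\sigma}(Z^+_\sigma,x);\
\sigma\le u,\ Z^-_\sigma\ne Z^+_\sigma\big].
$$
Let $\nu$ be the law of $(\tau+\sigma,Z^-_\sigma)$ minus that of $(\tau+\sigma,Z^+_\sigma)$, both taken on the event
$\{\tau+\sigma\le3T,\ Z^-_\sigma\ne Z^+_\sigma\}$. Lemma \ref{lem:pair} gives
$\int\rho_T\,d|\nu|\lesssim\PP_{x_0}(\tau\le3T)\lesssim\eta$.
\end{proof}

We now add the remaining variables. Let $-B$ generate a symmetric Markov chain $Y_t$ on a finite set $\Y$ with
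counting measure, independent of everything above. Put
$$
\X=\Lambda\times\Y,\qquad\X^\circ=\Lambda^\circ\times\Y,\qquad W_t=e^{-t(A+B)}.
$$
The operators $A$, $D$ and $M$ act in the first variable. For $\xi=(z,y)$ let $H_\xi=H_z\otimes\delta_y$ and
$\rho_T(\xi)=\rho_T(z)$. If $Q_t$ is the transition function of $(Z_t,Y_t)$, then
\begin{equation}\label{conj2}
DW_tH_\xi=Q_t(\xi,\cdot)\quad\text{on }\X^\circ.
\end{equation}
Finally let $A_*\varphi=\sup_{t\ge0}e^{-tA}|\varphi|$, define $B_*$ in the same way, and set $\mathcal M=MA_*B_*$.
By Stein's maximal theorem \cite[p.\,73]{St}, $\|\mathcal M\varphi\|_2\lesssim\|\varphi\|_2$.

The following lemma performs the filling at a single time scale. In it, $\kappa$ is the available capacity, $m$ is
the capacity used, and $g$ is the mass removed from the flow.

\begin{Lem}\label{lem:stage}
Let $f,\kappa\ge0$ be functions on $\X$ and let $T>0$. There exist functions $m,g\ge0$ on $\X$ and a real measure
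$\nu$ on $[0,3T]\times\X^\circ$ such that
\begin{itemize}
\item[(a)] $m\le\kappa$, $g\le W_{7T}f$ and $\|g\|_1=\|m\|_1$;
\item[(b)] $\langle g,\varphi\rangle\lesssim\langle m,\mathcal M\varphi\rangle$ for all $\varphi\ge0$;
\item[(c)] $\int\rho_T(\xi)\,d|\nu|(s,\xi)\lesssim\|m\|_1$;
\item[(d)] $DW_tf=\int_{s\le t}Q_{t-s}(\xi,\cdot)\,d\nu(s,\xi)$ on $\X^\circ\cap\{m<\kappa\}$, for all $t\in[T,3T]$.
\end{itemize}
\end{Lem}

\begin{proof}
Start $(X,Y)$ with the initial mass distribution $f$, and construct $S$ and $S^*$ from $X$ as above. Let
$\sigma_0=T$, and let $\sigma_1,\sigma_2,\dots$ be the successive jump times of $Y$ after $T$. Order the pairs
$(i,x)$, $i\ge0$, $x\in\Lambda$, lexicographically, and put
$$
\xi_{(i,x)}=(x,Y_{\sigma_i})\ \text{ if $\sigma_i\le3T$ and $x\in S^*$},\qquad
\xi_{(i,x)}=\dagger\ \text{ otherwise}.
$$
Apply Lemma \ref{lem:fill} with all weights equal to $1$ to get $\iota$ and $m$, and define
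$$
g(\xi)=\PP\big(\iota<\infty,\ (X_{7T},Y_{7T})=\xi\big).
$$
Then (a) holds.

The event $\{\iota=(i,x)\}$ is determined by $X_0$, $\alpha$, the path of $Y$ up to time $\sigma_i$, and the auxiliary
variables of Lemma \ref{lem:fill}. Condition on these data. The Markov property of $Y$ at $\sigma_i$, that of $X$ at
$U$, and \eqref{unif} show that on this event the conditional expectation of $\varphi(X_{7T},Y_{7T})$ is at most
$$
\frac1{|S|}\sum_{w\in S}A_*B_*\varphi(w,Y_{\sigma_i})\lesssim\mathcal M\varphi(x,Y_{\sigma_i}),
$$
because $x\in S^*$. Summing over $(i,x)$ gives (b).

Let $F=\{m<\kappa\}$ and $F(Y)=\{x:(x,Y_t)\in F\text{ for some }t\in[T,3T]\}$. If $S^*$ meets $F(Y)$, then
$\iota<\infty$. Given the starting point, $S^*$ and $Y$ are independent. With $\max\emptyset=0$, it follows that
\begin{equation}\label{pay}
\EE\max_{x\in F(Y)}\pi_{X_0}(x)\le\PP\big(S^*\cap F(Y)\ne\emptyset\big)\le\|m\|_1.
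\end{equation}

We construct $\nu$ for a unit mass at $(x_0,y_0)$, keeping the set $F$ fixed. The final measure is the sum of
these with the coefficients $f(x_0,y_0)$. For $i\ge0$ let $\nu^i$ be given by Lemma \ref{lem:rep} with
$\eta=2^{-i}$, and define stopping times of $Y$ by
$$
\theta_i=\inf\big\{t\in[T,3T]:(x,Y_t)\in F\text{ for some $x$ with }\pi_{x_0}(x)>2^{-i}\big\}.
$$
Thus $\infty=\theta_0\ge\theta_1\ge\cdots$. Let $(x,y)\in F\cap\X^\circ$ and $t\in[T,3T]$. On $\{Y_t=y\}$ there is
exactly one $i$ with $\theta_{i+1}\le t<\theta_i$, since $\pi_{x_0}(x)>0$. For this $i$ we have
$\pi_{x_0}(x)\le2^{-i}$, so the representation by $\nu^i$ is valid at $x$. Hence
\begin{align*}
&DW_t\delta_{(x_0,y_0)}(x,y)=De^{-tA}\delta_{x_0}(x)\,\PP_{y_0}(Y_t=y)\\
&\quad=\sum_{i\ge0}\int_{s\le t}q_{t-s}(z,x)
\big[\PP_{y_0}(\theta_{i+1}\le t,Y_t=y)-\PP_{y_0}(\theta_i\le t,Y_t=y)\big]\,d\nu^i(s,z).
\end{align*}
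Fix $(s,z)$ and $\theta\in\{\theta_i,\theta_{i+1}\}$. Let $Z$ be a conjugate walk, independent of $Y$, which starts
from $z$ at time $s$, and let $\vartheta=\max(s,\theta)$. By the strong Markov property,
$$
\ind_{\{s\le t\}}\,q_{t-s}(z,x)\,\PP_{y_0}(\theta\le t,Y_t=y)
=\EE\big[Q_{t-\vartheta}\big((Z_\vartheta,Y_\vartheta),(x,y)\big);\ \vartheta\le t\big].
$$
So (d) holds with the corresponding signed combination of the laws of $(\vartheta,Z_\vartheta,Y_\vartheta)$ on
$\{\vartheta\le3T\}$. The part where $Z_\vartheta\in\{0,N\}$ may be discarded, as these states are absorbing.

By independence and Lemma \ref{lem:rho},
$\EE[\rho_T(Z_\vartheta);\vartheta\le3T]\lesssim\rho_T(z)\PP_{y_0}(\theta_{i+1}<\infty)$. The integral of $\rho_T$
against the total variation of our combination is therefore
$$
\lesssim\sum_{i\ge0}2^{-i}\,\PP_{y_0}(\theta_{i+1}<\infty)\le4\,\EE_{y_0}\max_{x\in F(Y)}\pi_{x_0}(x).
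$$
Now (c) follows from \eqref{pay}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:lower}}\label{sec:proof}

Inequality \eqref{weak} passes to limits of $\T_\psi f$ in $L^2(\mu)$. We may thus assume that the $\psi_j$ vanish
outside a compact subset of $(0,\infty)$. We may also assume $\|\psi\|_\infty\le1$ and $f\ge0$.

\subsection{Finite chains with counting measure}\label{ssec:finite}\quad\\
Suppose that each of $L_1,\dots,L_n$ has the form \eqref{defA} (or is $0$ on a single point, in which case its
term in $\T_\psi$ vanishes), and that $-L_0$ generates a symmetric Markov chain on a finite set with counting
measure. Splitting $\psi$ into three parts, we may assume that it vanishes outside
$$
\bigcup_{k=0}^K[2T_k,4T_k],\qquad\text{where}\quad T_k=8^kT_0.
$$
Fix $\lam>0$. In the first two steps we also fix $j$, and use Section \ref{sec:prep} with $A=L_j$ and $B=L-L_j$.

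\medskip\noindent\textbf{Step 1.}
Let $f_0=W_{T_0}f$ and $\kappa_0=\lam$. For $k=0,\dots,K$ apply Lemma \ref{lem:stage} to $f_k$, $\kappa_k$ and $T_k$.
Call the resulting objects $m_k$, $g_{k+1}$ and $\nu_k$, and put
$$
f_{k+1}=W_{7T_k}f_k-g_{k+1}\ge0,\qquad\kappa_{k+1}=\kappa_k-m_k\ge0.
$$
Let $m=\sum m_k$ and $g=\sum g_k$. Then $m\le\lam$ and $\|m\|_1=\|g\|_1=\|f\|_1-\|f_{K+1}\|_1\le\|f\|_1$. Parts (b) and
(c) of the lemma give
\begin{equation}\label{s1}
\|g\|_2^2\lesssim\|m\|_2^2\le\lam\|f\|_1,\qquad\sum_k\int\rho_{T_k}\,d|\nu_k|\lesssim\|f\|_1.
\end{equation}
Note also that $\{m<\lam\}\subset\{m_k<\kappa_k\}$ for every $k$.

By induction, $W_tf=W_{t-T_k}f_k+\sum_{1\le i\le k}W_{t-T_i}g_i$ for $t\ge T_k$. Hence
\begin{equation}\label{split}
W_tf=W_{t-T_k}f_k+W_{t/4}v_t,\quad t\in[2T_k,4T_k],\qquad\text{where}\quad
v_t=\sum_{i:\,2T_i\le t}W_{3t/4-T_i}\,g_i.
\end{equation}
For $i\le i'$, the positivity of the semigroup gives
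$$
\int_{2T_{i'}}^\infty\langle LW_{3t/2-T_i-T_{i'}}g_i,g_{i'}\rangle\,dt
\le\frac23\langle W_{2T_{i'}-T_i}g_i,g_{i'}\rangle.
$$
By the spectral theorem, $W_{2T_{i'}-T_i}-W_{2T_{i'}}$ has norm at most $T_i/T_{i'}=8^{i-i'}$ on $L^2$. Since all
$g_i$ are nonnegative, we obtain
\begin{align*}
\int_0^\infty\langle Lv_t,v_t\rangle\,dt
&\lesssim\sum_{i'}\langle W_{2T_{i'}}g,g_{i'}\rangle+\sum_{i\le i'}8^{i-i'}\|g_i\|_2\|g_{i'}\|_2\\
&\lesssim\Big\langle\sup_{t>0}W_tg,\,g\Big\rangle+\|g\|_2^2.
\end{align*}
The maximal theorem, \eqref{s1} and the inequality $A\le L$ now show that
\begin{equation}\label{e1}
\int_0^\infty\|A^{1/2}v_t\|_2^2\,dt\lesssim\lam\|f\|_1.
\end{equation}

\medskip\noindent\textbf{Step 2.}
We treat all the $\nu_k$ simultaneously. Choose $(k,s,\xi)$ according to the measure $\bigoplus_k|\nu_k|$, and then
run $(Z,Y)$ from $\xi$. Let $\xi_0,\xi_1,\dots$ be the successive states it occupies during the time interval
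$[0,3T_k-s]$. States outside $\X^\circ$ are replaced by $\dagger$, and the sequence is continued by $\dagger$. Apply
Lemma \ref{lem:fill} with $\kappa=\lam$ and the weights $\omega_i=\rho_{T_k}(\xi_i)$, where $\rho_{T_k}(\dagger)=0$.
Denote the resulting function by $G$. Let $\sigma$ be the time at which the state with index $\iota$ is entered,
with $\sigma=\infty$ if $\iota=\infty$. Lemma \ref{lem:rho}, applied to $\min(\sigma,3T_k)$, and \eqref{s1} give
\begin{equation}\label{s2}
0\le G\le\lam,\qquad\|G\|_1\lesssim\|f\|_1.
\end{equation}

Let $\tilde\nu_k$ be the distribution of $(s+\sigma,\xi_\iota)$ on $\{\iota<\infty\}$ when $(s,\xi)$ has the signed
distribution $\nu_k$, and put $\gamma_k(\xi)=|\tilde\nu_k|([0,3T_k]\times\{\xi\})$. By construction,
\begin{equation}\label{s3}
\sum_k\rho_{T_k}\gamma_k\le G.
\end{equation}
If $t\le3T_k$ and $(Z,Y)$ is in $\X^\circ\cap\{G<\lam\}$ at time $t-s$, then $\sigma\le t-s$. So the strong Markov
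property at $\sigma$, Lemma \ref{lem:stage}\,(d) and \eqref{conj2} imply that for $t\in[T_k,3T_k]$,
\begin{equation}\label{same}
DW_tf_k=D\int_{s\le t}W_{t-s}H_\xi\,d\tilde\nu_k(s,\xi)\qquad\text{on }\X^\circ\cap\{m<\lam\}\cap\{G<\lam\}.
\end{equation}
Let $\Omega_j$ be the set of $(x,y)\in\X$ such that $(x,y)$ or $(x-1,y)$ belongs to $\{m=\lam\}\cup\{G=\lam\}$. Then
$|\Omega_j|\lesssim\|f\|_1/\lam$. In view of \eqref{defA}, identity \eqref{same} holds outside $\Omega_j$ with $A$ in
place of $D$. Multiply it by $\psi_j(T_k+t)$, integrate in $t$, and sum over $k$. Outside $\Omega_j$ we get
\begin{equation}\label{rest}
\sum_k\int_{2T_k}^{4T_k}\psi_j(t)AW_{t-T_k}f_k\,dt=\int_0^\infty AW_uh_u\,du,
\end{equation}
where
$$
h_u=\sum_k\int\psi_j(T_k+s+u)\,\ind_{\{T_k\le s+u\le3T_k\}}\,H_\xi\,d\tilde\nu_k(s,\xi).
$$
The coefficient of $H_\xi$ in $h_u$ has modulus at most $\sum_{k:\,u\le3T_k}\gamma_k(\xi)$. We apply Lemma
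\ref{lem:energy} for each fixed $y\in\Y$, and use \eqref{s3} and \eqref{s2}, to conclude that
\begin{equation}\label{e2}
\int_0^\infty\|A^{1/2}W_{3u/4}h_u\|_2^2\,du\le\int_0^\infty\langle Ae^{-uA}h_u,h_u\rangle\,du
\lesssim\|G\|_2^2\lesssim\lam\|f\|_1.
\end{equation}

\medskip\noindent\textbf{Step 3.}
For each $j$ let $\Phi^j_t=L_j^{1/2}(\psi_j(t)v_t+W_{3t/4}h_t)$, with the functions $v_t$ and $h_t$ constructed for
that $j$. Let $\Omega=\bigcup_j\Omega_j$. By \eqref{split} and \eqref{rest},
$$
\T_\psi f=\sum_{j=1}^n\int_0^\infty L_j^{1/2}W_{t/4}\Phi^j_t\,dt\qquad\text{outside }\Omega.
$$
For any $\varphi$,
$$
\sum_{j=1}^n\int_0^\infty\|L_j^{1/2}W_{t/4}\varphi\|_2^2\,dt
\le\int_0^\infty\langle LW_{t/2}\varphi,\varphi\rangle\,dt\le2\|\varphi\|_2^2.
$$
Duality, \eqref{e1} and \eqref{e2} therefore give
$$
\|\ind_{\Omega^c}\T_\psi f\|_2^2\le2\sum_{j=1}^n\int_0^\infty\|\Phi^j_t\|_2^2\,dt\lesssim n\lam\|f\|_1.
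$$
Since $|\Omega|\lesssim n\|f\|_1/\lam$, Chebyshev's inequality proves \eqref{weak} in the present case.

\subsection{The general case}\quad\\
We pass to the limit twice. As $\psi$ has compact support in $(0,\infty)$, it is enough each time to check the
strong convergence, for fixed $t>0$, of the one-variable operators $e^{-tL_j}$, $j\ge0$, and $L_je^{-tL_j}$, $j\ge1$.

\medskip\noindent\emph{Finite chains with arbitrary masses.}
A string whose measure consists of finitely many atoms is a birth and death chain. Its conductances are the
reciprocal distances between consecutive atoms, and a Dirichlet end produces killing at the nearest atom. Let
$L_1,\dots,L_n$ be of this kind, and let $-L_0$ generate a reversible chain on a finite set, possibly with killing.

Suppose first that there is no killing and that all masses are integers. Replace each site of mass $p$ by $p$
sites of mass one, joined consecutively by edges of conductance $b$. Attach the old edges to the first or last of
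these sites, so that paths remain paths. As $b\to\infty$, the quadratic forms increase to the original form on
functions constant on each group, and to infinity on all other functions. The resolvents thus converge to the
original resolvent composed with averaging over the groups, and \eqref{weak} follows from Section
\ref{ssec:finite}. Rational masses are reached by multiplying the measure by a constant, and arbitrary ones by
continuity.

To allow killing, replace it by a jump, at the same rate, to an additional site of mass $b$; for a string add one
such site at each Dirichlet end. As $b\to\infty$, the rates of return tend to $0$. If $f$ is extended by zero, then
$\T_\psi f$ converges on the original sites to the corresponding function for the chains with killing.

\medskip\noindent\emph{Arbitrary strings and arbitrary $L_0$.}
Consider one string $(I,\mu)$ with operator $A$. Exhaust $I$ by increasing compact intervals $I_k$ of positive
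measure. Partition $I_k$ into finitely many intervals $Q$ of length at most $\epsilon_k$, where
$\epsilon_k\mu(I_k)\to0$, and discard those of measure zero. Choose points $r_Q\in Q$. Let $A_k$ be the operator of
the string with measure $\sum_Q\mu(Q)\delta_{r_Q}$ and the same Dirichlet ends. We regard it as acting on the span of
the $\ind_Q$ in $L^2(\mu)$, and denote by $E_k$ the orthogonal projection onto this span. With
$J_kv=\sum_Qv(r_Q)\ind_Q$,
\begin{equation}\label{lump}
\|J_kv-\ind_{I_k}v\|_{L^2(\mu)}^2\le\epsilon_k\,\mu(I_k)\,\mathcal E(v,v).
\end{equation}

For $f\in L^2(\mu)$ we have $(1+A_k)^{-1}E_kf=J_ku_k$, where $u_k$ vanishes at the Dirichlet ends and
$$
\mathcal E(u_k,v)+\langle J_ku_k,J_kv\rangle=\langle f,J_kv\rangle
$$
for $v\in\mathcal V$ and for $v=u_k$. Thus
$\mathcal E(u_k,u_k)+\|J_ku_k\|_2^2=\langle f,J_ku_k\rangle\le\|f\|_2^2$. By this and \eqref{lump}, the $u_k$ are
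equicontinuous and locally bounded. Every subsequence has a further one along which $u_k\to u\in\mathcal V$
locally uniformly, $u_k'\to u'$ weakly in $L^2(dr)$, and $J_ku_k\to u$ weakly in $L^2(\mu)$. Since $J_kv\to v$ in
norm, $u$ is the solution of \eqref{res}. Then
$$
\mathcal E(u_k,u_k)+\|J_ku_k\|_2^2\to\langle f,u\rangle=\mathcal E(u,u)+\|u\|_2^2,
$$
which upgrades weak to strong convergence. So $(1+A_k)^{-1}E_k\to(1+A)^{-1}$ strongly. By the Stone--Weierstrass
theorem, $\phi(A_k)E_k\to\phi(A)$ strongly for every continuous $\phi$ on $[0,\infty)$ vanishing at infinity.

As for $L_0$, we may first replace it by the bounded operator $(1-e^{-\epsilon L_0})/\epsilon$, letting
$\epsilon\to0$ at the end. We then compress this operator by projections $E_k$ which average over finitely many
disjoint sets of finite measure and tend strongly to the identity. The compressions correspond to finite
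reversible chains with killing, and their semigroups converge strongly, by the exponential series.

All the projections $E_k$ are contractions of $L^1$. Applying the finite case to the projections of $f$ and
letting $k\to\infty$, we obtain Theorem \ref{thm:main}.\qed

\subsection{Proof of Proposition \ref{prop:lower}}\quad\\
Let $\mathcal C=\{-1,1\}^n$ carry the uniform probability measure. Let $-\Delta$ generate the chain on $\mathcal C$ in
which the $j$th coordinate changes sign at rate $2^{j-1}$, so that $\Delta x_j=2^jx_j$. Fix a nonzero
$\chi\in C_c^1(1,2)$ with $0\le\chi\le1$. Let $s(y)$, $y\in\mathcal C$, be distinct positive integer multiples of a number
$s_0>1$, and put
$$
\psi(t)=\sum_{y\in\mathcal C}\sum_{j=1}^ny_j\,\chi\big(2^j(t-s(y))\big).
$$
The summands have disjoint supports, so $|\psi|\le1$. Also $\psi(s(y))=0$ for every $y$.

We arrange for mass to arrive at the vertex $y$ at time $s(y)$. In each coordinate attach to both sites $\pm1$ a
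path of $\lceil b\max s\rceil$ further sites, along which the chain jumps inward at rate $b$ and outward at rate
$\epsilon b$. This is a birth and death chain, reversible for the measure giving mass $\epsilon^d/2$ to each site at
depth $d$. Let $L$ be the sum of the $n$ corresponding string operators. For $y\in\mathcal C$ let $\hat y$ be the point
whose $j$th coordinate lies at depth $\lfloor bs(y)\rfloor$ in the path attached to $y_j$. Let $f\,d\mu$ consist of
masses $2^{-n}$ at the points $\hat y$, so that $\|f\|_1=1$. At $x\in\mathcal C$, the image of $f$ under \eqref{LT} equals
$$
\sum_{y\in\mathcal C}\int_0^\infty\psi'(t)\,\PP_{\hat y}(X_t=x)\,dt,
$$
where $X$ now denotes the product chain.

Let $\epsilon\to0$ and then $b\to\infty$. By the law of large numbers, the arrival time at depth $0$ of each
coordinate converges in probability to $s(y)$. The function above therefore converges on $\mathcal C$ to
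$$
\sum_y\int_0^\infty\psi'(s(y)+t)\,e^{-t\Delta}\ind_{\{y\}}\,dt
=\sum_y\int_0^\infty\psi(s(y)+t)\,\Delta e^{-t\Delta}\ind_{\{y\}}\,dt.
$$
Now let $s_0\to\infty$. Since $\Delta e^{-t\Delta}$ decays exponentially, only the part of $\psi$ belonging to $y$
survives in the $y$th term. The limit is
$$
\sum_{j=1}^n\int_0^\infty\chi(2^jt)\,\Delta e^{-t\Delta}x_j\,dt
=\Big(\int_1^2\chi(t)e^{-t}\,dt\Big)\sum_{j=1}^nx_j.
$$
By the Paley--Zygmund inequality, $|\sum_jx_j|\ge\sqrt n/2$ on a subset of $\mathcal C$ of measure at least $3/16$.
Choosing $s_0$ large, then $b$ large, and then $\epsilon$ small completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi, A. Volberg,
\emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BCC} J.J. Betancor, A.J. Castro, J. Curbelo,
\emph{Hankel multipliers of Laplace transform type}, arXiv:1003.0403.

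\bibitem{BCN} J.J. Betancor, A.J. Castro, A. Nowak,
\emph{Calder\'on--Zygmund operators in the Bessel setting}, Monatsh. Math. 167 (2012), 375--403.

\bibitem{CCS} V. Casarino, P. Ciatti, P. Sj\"ogren,
\emph{Spectral multipliers in a general Gaussian setting}, arXiv:2202.01547.

\bibitem{CS} A.J. Castro, T.Z. Szarek,
\emph{Calder\'on--Zygmund operators in the Bessel setting for all possible type indices},
Acta Math. Sin. (Engl. Ser.) 30 (2014), 637--648.

\bibitem{CO} R.V. Chacon, D.S. Ornstein,
\emph{A general ergodic theorem}, Illinois J. Math. 4 (1960), 153--160.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li,
\emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds},
arXiv:2609.23503.

\bibitem{DF} P. Diaconis, J.A. Fill,
\emph{Strong stationary times via a new form of duality}, Ann. Probab. 18 (1990), 1483--1522.

\bibitem{DM} X.T. Duong, A. McIntosh,
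\emph{Singular integral operators with non-smooth kernels on irregular domains},
Rev. Mat. Iberoamericana 15 (1999), 233--265.

\bibitem{GMST} J. Garc\'{\i}a-Cuerva, G. Mauceri, P. Sj\"ogren, J.L. Torrea,
\emph{Spectral multipliers for the Ornstein--Uhlenbeck semigroup}, J. Anal. Math. 78 (1999), 281--305.

\bibitem{KK} I.S. Kac, M.G. Krein,
\emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) 103 (1974), 19--102.

\bibitem{LLL} Bo Li, Ji Li, Jinxia Li,
\emph{A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the
Poisson semigroup}, arXiv:2610.21847.

\bibitem{MP} B. Morris, Y. Peres,
\emph{Evolving sets, mixing and heat kernel bounds}, Probab. Theory Related Fields 133 (2005), 245--266.

\bibitem{MS} B. Muckenhoupt, E.M. Stein,
\emph{Classical expansions and their relation to conjugate harmonic functions},
Trans. Amer. Math. Soc. 118 (1965), 17--92.

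\bibitem{NSS} A. Nowak, P. Sj\"ogren, T.Z. Szarek,
\emph{Analysis related to all admissible type parameters in the Jacobi setting},
Constr. Approx. 41 (2015), 185--218.

\bibitem{NSS2} A. Nowak, P. Sj\"ogren, T.Z. Szarek,
\emph{Maximal operators of exotic and non-exotic Laguerre and other semigroups associated with classical
orthogonal expansions}, arXiv:1607.00979.

\bibitem{OSS} Y. Ouyang, D. Spector, C.B. Stockdale,
\emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$},
arXiv:2608.18068.

\bibitem{Ro} H. Rost,
\emph{The stopping distributions of a Markov process}, Invent. Math. 14 (1971), 1--16.

\bibitem{Sa} E. Sasso,
\emph{Spectral multipliers of Laplace transform type for the Laguerre operator},
Bull. Austral. Math. Soc. 69 (2004), 255--266.

\bibitem{Si} D. Siegmund,
\emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov
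processes}, Ann. Probab. 4 (1976), 914--924.

\bibitem{St} E.M. Stein,
\emph{Topics in harmonic analysis related to the Littlewood--Paley theory},
Ann. of Math. Studies 63, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
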